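\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cyclic spectral curves and\\ domination of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dai and Li conjectured that, within each Hitchin fibre, the energy density is largest on the Hitchin section. We prove this for every fibre of rank $n=3$ or $4$ whose spectral curve has the form $\lambda^n=q$. The proof compares an arbitrary Higgs bundle in the fibre with one that is fixed by the cyclic symmetry of the curve: the latter solves affine Toda equations, and the former is shown to solve the matching inequalities. It follows that every equivariant minimal surface for $\SL(3,\CC)$, $\Sp(4,\CC)$ or $\SO_0(2,m)$ is dominated by the minimal surface of the Hitchin representation with the same holomorphic data.
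\end{abstract}

\section{Introduction}

The subject of this article is the pointwise size of Higgs fields. Let $X$ be a closed Riemann surface of genus $g\geq2$ with canonical bundle $K$. An $\SL(n,\CC)$-Higgs bundle consists of a rank $n$ holomorphic bundle $E$ with trivialised determinant and a traceless holomorphic section $\Phi=\phi\,\dd z$ of $\End(E)\otimes K$. If it is polystable then it carries a harmonic metric \cite{hitchin87,simpson}, that is, a hermitian metric of determinant 1 solving
\begin{equation}\label{eq:hitchin}
F+[\Phi,\Phi^\ast]=0.
\end{equation}
This metric defines an equivariant harmonic map from the universal cover of $X$ to $\SL(n,\CC)/\mathrm{SU}(n)$, whose energy density is a constant multiple of $|\phi|^2=\Tr(\phi\phi^\ast)$. The map is conformal, and so describes a branched minimal surface, exactly when $\Tr\Phi^2=0$.

The Higgs bundles with a given characteristic polynomial make up a Hitchin fibre, and each fibre contains one point $(\hat E,\hat\Phi)$ of the Hitchin section \cite{hitchin92}. Dai and Li \cite{dl2,dl3} conjectured that
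\begin{equation}\label{eq:conjecture}
|\phi|^2\leq|\hat\phi|^2\quad\text{at every point of }X
\end{equation}
for all $(E,\Phi)$ in the fibre. For $n=2$ this is a theorem of Deroin and Tholozan \cite{dt}. In higher rank it is known on the nilpotent cone \cite{li} and, more generally, on fibres that contain a Fuchsian representation \cite{dl3}. In all of these cases the dominating map takes values in a totally geodesic hyperbolic plane. The fibres of most interest for minimal surfaces are the \emph{cyclic} ones, with characteristic polynomial $\lambda^n-q$, and for $q\neq0$ and $n\geq3$ no such plane is available. Here Dai and Li \cite{dl2} treated cyclic $\SL(n,\RR)$-Higgs bundles with $n=3,4$. For generic $q$ these are finitely many points in an abelian variety of dimension $(n^2-1)(g-1)$.

Our main result, theorem \ref{thm:main}, proves \eqref{eq:conjecture} on the whole of every cyclic fibre of rank three or four, and identifies the cases of equality. Nothing is assumed about the zeros of $q$, and $(E,\Phi)$ need not be real or symmetric. Every conformal Higgs bundle for $\SL(3,\CC)$ or $\Sp(4,\CC)$ lies in such a fibre, so this settles the conjecture for minimal surfaces for these two groups. The proof also applies to $\SO_0(2,m)$ for all $m\geq2$. We do not treat non-cyclic fibres, cyclic fibres with $n\geq5$, or the remaining rank two group $G_2$.

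Our setting resembles that of Harland's work on monopole chains \cite{harland}. When a spectral curve has a cyclic symmetry, one can single out the fixed points of the symmetry on its Jacobian. At these points the Higgs field is a weighted shift matrix, and \eqref{eq:hitchin} becomes an affine Toda system, a reduction due to Baraglia \cite{baraglia}. Harland used the fixed points to construct symmetric solutions. We use one of them to control all the other line bundles on the same curve. The new ingredient is that certain norms of an arbitrary Higgs field in the fibre are subsolutions of the same Toda system (propositions \ref{prop:three} and \ref{prop:four}). Passing from symmetric to general Higgs bundles is not a formality. For instance, Dai and Li's companion conjecture, on monotonicity along the $\CC^\ast$-flow, is true for cyclic Higgs bundles \cite{dl2,st} but false in general in every rank $n\geq3$ \cite{hu}.

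The article is arranged as follows. Section \ref{sec:2} explains how to differentiate the norms in question, which need not be smooth. Section \ref{sec:3} describes the symmetric solution and gives a way to recognise it. The Toda inequalities are derived in section \ref{sec:4}. In section \ref{sec:5} we prove the main theorem and apply it to minimal surfaces. The matrix computation needed in rank four is carried out in an appendix.

\section{Harmonic metrics and barriers}\label{sec:2}

\subsection{Conventions}

We work in a local coordinate $z$ and write $\triangle=\pa_z\pa_{\bar z}$. A differential $q\,\dd z^n$ is identified with its coefficient $q$. The Hilbert--Schmidt norm of a matrix is denoted by $|\cdot|$ and its operator norm by $\|\cdot\|$. If $\nabla$ is the Chern connection of a harmonic metric, equation \eqref{eq:hitchin} says that
\begin{equation}
[\nabla_z,\nabla_{\bar z}]=\mu:=\phi^\ast\phi-\phi\phi^\ast.
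\end{equation}
We also write $\mu$ for the induced action on duals, tensor products and exterior powers. A holomorphic section $s$ of any of these bundles satisfies
\begin{equation}\label{eq:bochner}
\triangle|s|^2=|\nabla_zs|^2-\langle\mu s,s\rangle.
\end{equation}
In particular,
\begin{equation}\label{eq:bochner phi}
\triangle|\phi|^2=|\nabla_z\phi|^2+|\mu|^2.
\end{equation}

\subsection{Barriers}

Differential inequalities will be understood in the sense of Calabi \cite{calabi}.

\begin{definition}
Let $u$ be a real function defined near $z_0$. We write $\triangle u\geq r$ at $z_0$ if there is a smooth function $\underline u\leq u$ near $z_0$, called a \emph{barrier}, with $\underline u(z_0)=u(z_0)$ and $\triangle\underline u(z_0)\geq r$.
\end{definition}

If $u$ has a local maximum at $z_0$, this forces $r\leq0$. If $u$ is smooth, it implies the inequality in the ordinary sense. Hopf's strong maximum principle also survives, with its usual proof.

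\begin{lemma}\label{lem:strong}
Let $u\leq0$ be continuous on a disc, with $\triangle u\geq Cu$ at every point for some constant $C\geq0$. If $u$ vanishes somewhere then it vanishes identically.
\end{lemma}
\begin{proof}
Otherwise there is a closed disc $\{|z-z_1|\leq R\}$ in the domain on which $u$ vanishes at one boundary point $z_0$ and nowhere else. Let $B$ be a small closed disc about $z_0$, and let $f=e^{-k|z-z_1|^2}-e^{-kR^2}$, with $k$ so large that $\triangle f>Cf$ on $B$. For small $\epsilon>0$ the function $u+\epsilon f$ is negative on $\pa B$ and zero at $z_0$, so it has a non-negative interior maximum. At that point $0\geq\triangle(\underline u+\epsilon f)>C(u+\epsilon f)\geq0$, which is absurd.
\end{proof}

Our barriers will be built from special holomorphic sections. Let $\xi$ be a unit vector at $z_0$ in one of the bundles above. Write the connection in a holomorphic frame as $\dd+A\,\dd z$, and put $s=\exp(-(z-z_0)A(z_0))\xi$. Then $\nabla s$ vanishes at $z_0$, so by \eqref{eq:bochner}
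\begin{equation}\label{eq:extension}
s(z_0)=\xi,\qquad\triangle\ln|s|^2(z_0)=-\langle\mu\xi,\xi\rangle.
\end{equation}
If the bundle has a parallel non-degenerate symmetric bilinear form, we choose the frame to be orthonormal for it. Then $A$ is skew, so $s$ is null whenever $\xi$ is.

\begin{lemma}\label{lem:norm}
Let $\xi,\eta$ be unit vectors at $z_0$ such that $\phi\xi=\|\phi\|\eta\neq0$. Then at $z_0$
\begin{equation}\label{eq:norm}
\triangle\ln\|\phi\|^2\geq2\|\phi\|^2-|\phi\eta|^2-|\phi^\ast\xi|^2.
\end{equation}
\end{lemma}
\begin{proof}
Extend $\xi$ and $\langle\cdot,\eta\rangle$ to sections $s$ of $E$ and $s'$ of $E^\ast$ as in \eqref{eq:extension}. Then
\[ \ln|s'(\phi s)|^2-\ln|s|^2-\ln|s'|^2 \]
is a barrier for $\ln\|\phi\|^2$. Its first term is harmonic, so its Laplacian at $z_0$ is $\langle\mu\xi,\xi\rangle-\langle\mu\eta,\eta\rangle$. This equals the right hand side of \eqref{eq:norm}, because $|\phi\xi|=|\phi^\ast\eta|=\|\phi\|$.
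\end{proof}

\section{Spectral curves with cyclic symmetry}\label{sec:3}

\subsection{The symmetric solution}

Fix $q\in H^0(X,K^n)$. The group $\ZZ_n$ acts on the spectral curve $\lambda^n=q$ by rotating $\lambda$, and on the Hitchin fibre by $\Phi\mapsto e^{2\pi\ii/n}\Phi$. When the curve is smooth, a fixed point is a sum of $n$ line bundles which $\Phi$ permutes cyclically, and the zeros of $q$ are shared out among the $n$ entries of $\Phi$ (compare \cite[section 5]{harland}). The Hitchin section is the fixed point at which a single entry receives all of the zeros. Explicitly, for any $q$,
\begin{equation}
\hat E=\bigoplus_{j=1}^nK^{(n+1)/2-j},\qquad\hat\phi e_j=e_{j+1}\ \ (j<n),\qquad\hat\phi e_n=qe_1,
\end{equation}
where $e_j=\dd z^{(n+1)/2-j}$.

This Higgs bundle is stable, so its harmonic metric is unique. Uniqueness and the $\ZZ_n$ symmetry make the summands orthogonal, and the duality between opposite summands gives $|e_j||e_{n+1-j}|=1$ \cite{baraglia}. Put $t_j=|\hat\phi e_j|^2/|e_j|^2$, with indices modulo $n$. Then $t_j=t_{n-j}$ and $\prod_jt_j=|q|^2$. Where $t_j\neq0$, equation \eqref{eq:hitchin} gives
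\begin{equation}
\triangle\ln t_j=2t_j-t_{j-1}-t_{j+1}.
\end{equation}

For $n=3$ we write $(t_1,t_2,t_3)=(a,a,c)$, so that
\begin{equation}\label{eq:toda3}
\triangle\ln a=a-c,\qquad a^2c=|q|^2,\qquad|\hat\phi|^2=2a+c.
\end{equation}
For $n=4$ we write $(t_1,\ldots,t_4)=(b,a,b,c)$, so that
\begin{equation}\label{eq:toda4}
\begin{gathered}
\triangle\ln a=2a-2b,\qquad\triangle\ln b=2b-a-c,\\
ab^2c=|q|^2,\qquad|\hat\phi|^2=a+2b+c.
\end{gathered}
\end{equation}
The functions $a,b$ are positive, and $a\,|\dd z|^2$ and $b\,|\dd z|^2$ are smooth metrics on $X$. Inequalities of the following kind are well known (see e.g.\ \cite{dl1,dl2}), but the proof is short enough to include.

\begin{lemma}\label{lem:order}
For $n=3,4$ we have $c<a$. For $n=4$ we also have $a+c<2b$, and hence $c<b$.
\end{lemma}
\begin{proof}
The first claim is clear if $q=0$. Otherwise $u=\ln(c/a)$ satisfies $\triangle u=ka(e^u-1)$ away from the zeros of $q$, with $k=3$ if $n=3$ and $k=2$ if $n=4$. So $u\leq0$ by the maximum principle. The set $\{u=0\}$ is closed, it is open by lemma \ref{lem:strong}, and it omits the zeros of $q$. It is therefore empty.

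For $n=4$ we have $\triangle\ln c=2c-2b$ where $c\neq0$. By convexity, and by continuity at the zeros of $c$,
\[ \triangle\ln(a+c)\geq\frac{a(2a-2b)+c(2c-2b)}{a+c}>a+c-2b, \]
where the last step uses $a\neq c$. Thus $\triangle\ln((a+c)/2b)>2(a+c-2b)$. Evaluating at a maximum of $(a+c)/2b$ gives the second claim.
\end{proof}

\subsection{Recognising the symmetric solution}

The next proposition will handle the case of equality. Its proof splits the form that defines the line bundle on the spectral curve into weights for $\ZZ_n$, and shows that only the invariant part can be non-zero.

\begin{proposition}\label{prop:rigid}
Let $n=3$ or $4$, and let $(E,\Phi)$ be an $\SL(n,\CC)$-Higgs bundle with a harmonic metric. Suppose that $\phi$ is unitarily equivalent to $\hat\phi$ at each point of $X$. Then $(E,\Phi)\cong(\hat E\otimes L,\hat\Phi)$ for a holomorphic line bundle $L$ with $L^n$ trivial.
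\end{proposition}
\begin{proof}
By lemma \ref{lem:order}, $c$ is a simple eigenvalue of $\hat\phi^\ast\hat\phi$, with eigenvector $e_n$. The vectors $(\hat\phi^\ast)^je_n$ span the fibre, so only scalars commute with both $\hat\phi$ and $\hat\phi^\ast$. The maps $\hat E\to E$ that intertwine $(\hat\phi,\hat\phi^\ast)$ with $(\phi,\phi^\ast)$ therefore form a smooth line bundle $L$, spanned by unitary maps. This identifies $E$ isometrically with $\hat E\otimes L$, and $\phi$ with $\hat\phi$.

In a local unitary trivialisation of $L$, the two Chern connections are related by $\nabla_{\bar z}=\hat\nabla_{\bar z}+B$ and $\nabla_z=\hat\nabla_z-B^\ast$ for some $B$. Since $\phi$ is holomorphic for both, $[B,\phi]=0$. Since $e_1$ is a cyclic vector for $\phi$, it follows that $B=\sum_{j=0}^{n-1}f_j\phi^j$ for some functions $f_j$. Hence
\[ \nabla_z\phi=\hat\nabla_z\phi-\sum_{j=1}^{n-1}\bar f_j[(\phi^\ast)^j,\phi]. \]
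The bundle $\End(\hat E)$ is an orthogonal and $\hat\nabla$-parallel sum of weight spaces for $\ZZ_n$. The terms on the right have the distinct weights $1$ and $1-j$, so
\[ |\nabla_z\phi|^2=|\hat\nabla_z\phi|^2+\sum_{j=1}^{n-1}|f_j|^2\,\big|[(\phi^\ast)^j,\phi]\big|^2. \]
Equation \eqref{eq:bochner phi} holds for both connections with the same $|\phi|^2$ and $\mu$, so the last sum vanishes. None of the commutators is zero, because $\phi^j$ is not a scalar for $0<j<n$. Thus $B=f_0$ is a scalar, and it defines a holomorphic structure on $L$ for which $E=\hat E\otimes L$. Taking determinants shows that $L^n$ is trivial.
\end{proof}

\section{Toda inequalities}\label{sec:4}

We now turn to Higgs bundles that have the symmetric spectral curve but need not be symmetric themselves. They have no preferred splitting into line bundles, so we need substitutes for the functions $a$ and $b$.

\subsection{Rank three}

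The substitute for $a$ is the square of the operator norm. This works because every contraction whose cube is a scalar embeds in a sum of copies of a weighted shift. The embedding used below is a finite-dimensional case of the model of Sz.-Nagy and Foias \cite{nf}.

\begin{lemma}\label{lem:cube}
Let $T$ be a $3\times3$ matrix with $\|T\|=1$ and $T^3=\theta\,\mathrm{Id}$. Let $\xi$ and $\eta=T\xi$ be unit vectors. Then
\begin{equation}\label{eq:cube}
|T\eta|^2+|T^\ast\xi|^2\leq1+|\theta|^2.
\end{equation}
If equality holds and $|\theta|<1$, then $T$ is unitarily equivalent to the cyclic shift with weights $(1,1,\theta)$.
\end{lemma}
\begin{proof}
We have $|\theta|\leq1$, and \eqref{eq:cube} is obvious if $|\theta|=1$. Otherwise put $\Gamma=(1-|\theta|^2)^{-1/2}(1-T^\ast T)^{1/2}$. Define $\iota:\CC^3\to(\CC^3)^3$ and an operator $Z$ on $(\CC^3)^3$ by
\[ \iota v=(\Gamma T^2v,\Gamma Tv,\Gamma v),\qquad Z(v_1,v_2,v_3)=(\theta v_3,v_1,v_2). \]
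The sum $|\iota v|^2$ telescopes to $|v|^2$, so $\iota$ is an isometric embedding. Moreover $\iota T=Z\iota$, and hence $T^\ast=\iota^\ast Z^\ast\iota$.

Since $|T\xi|=|\xi|$ we have $\Gamma\xi=0$, so $\iota\xi=(v_1,v_2,0)$ with $|v_1|^2+|v_2|^2=1$. Then
\[ \iota T\eta=Z^2\iota\xi=(\theta v_2,0,v_1),\qquad Z^\ast\iota\xi=(v_2,0,\bar\theta v_1). \]
The squared norms of these vectors add up to $1+|\theta|^2$. As $|T^\ast\xi|\leq|Z^\ast\iota\xi|$, this proves \eqref{eq:cube}.

Equality requires that $Z^\ast\iota\xi$ lie in the image of $\iota$. The image then contains $Z^\ast\iota\xi-\bar\theta Z^2\iota\xi=(1-|\theta|^2)(v_2,0,0)$, as well as $(v_1,v_2,0)$. So it contains $(v,0,0)$ for some unit vector $v$. Being $Z$-invariant and three-dimensional, it has the orthonormal basis $(v,0,0)$, $(0,v,0)$, $(0,0,v)$. In this basis $T$ has the stated form.
\end{proof}

\begin{proposition}\label{prop:three}
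Let $(E,\Phi)$ be an $\SL(3,\CC)$-Higgs bundle with a harmonic metric and characteristic polynomial $\lambda^3-q$. Let $x=\|\phi\|^2$. Then
\begin{equation}\label{eq:ineq3}
\triangle\ln x\geq x-\frac{|q|^2}{x^2}\quad\text{where }x>0.
\end{equation}
If $x=a$ throughout $X$, then $\phi$ is unitarily equivalent to $\hat\phi$ at each point.
\end{proposition}
\begin{proof}
The inequality follows from lemmas \ref{lem:norm} and \ref{lem:cube}, with $T=x^{-1/2}\phi$ and $\theta=x^{-3/2}q$. If $x=a$ then, by \eqref{eq:toda3}, $\ln x$ is smooth and satisfies \eqref{eq:ineq3} with equality. So equality holds in \eqref{eq:cube}. Since $|\theta|^2=c/a<1$, $\phi$ is equivalent to the cyclic shift with weights $(\sqrt a,\sqrt a,q/a)$. This is the matrix of $\hat\phi$ in the frame $e_j/|e_j|$.
\end{proof}

\subsection{Rank four}

In rank four we pass to $\Lambda^2E$ and use the isomorphism $\mathfrak{sl}(4,\CC)\cong\mathfrak{so}(6,\CC)$. The argument works in any number of dimensions, so we make the following definition.

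\begin{definition}\label{def:orth}
An \emph{orthogonal harmonic bundle of type $q$} consists of a holomorphic bundle $V$ of rank $N\geq4$, a non-degenerate holomorphic symmetric form $Q$, a $Q$-skew Higgs field $\psi\,\dd z$ and a harmonic metric, such that:
\begin{enumerate}[(i)]
\item each fibre has a basis that is orthonormal for both $Q$ and the metric;
\item $\psi$ has rank at most 4 at each point;
\item $\det(\lambda-\psi)=\lambda^{N-4}(\lambda^4+4q)$.
\end{enumerate}
\end{definition}

Condition (i) makes $Q$ parallel and defines a complex conjugation on $V$. Given (ii), condition (iii) just says that $\Tr\psi^2=0$ and gives a name to the remaining coefficient.

Suppose that $(E,\Phi)$ is an $\SL(4,\CC)$-Higgs bundle with a harmonic metric and characteristic polynomial $\lambda^4-q$. Let $V=\Lambda^2E$, with $Q$ the wedge product and $\psi$ the induced action of $\phi$. The eigenvalues of $\psi$ are the sums of pairs of eigenvalues of $\phi$, which gives (iii). A singular skew $6\times6$ matrix has rank at most 4, which gives (ii). So $V$ is of type $q$, and $|\psi|^2=2|\phi|^2$.

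Returning to the general case, choose a basis as in (i) at a point of $X$. By the normal form for complex skew matrices \cite[section 4.4]{hj},
\begin{equation}\label{eq:youla}
\psi=W\Sigma W^T,\qquad\Sigma=\sqrt{x_1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus\sqrt{x_2}\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $x_1\geq x_2\geq0$ and $W$ is an $N\times4$ matrix with $W^\ast W=1$. The matrix $G=W^TW$ is symmetric, and
\begin{equation}\label{eq:G}
\|G\|\leq1,\qquad\Tr(\Sigma G\Sigma G)=0.
\end{equation}
We also have $\det(\Sigma G)=x_1x_2\det G=4q$ and $|\psi|^2=2(x_1+x_2)$.

Our two functions are $x$ and $y$, defined by
\begin{equation}\label{eq:xy}
x=x_1,\qquad y+y'=x_1x_2,\qquad yy'=4|q|^2,\qquad y\geq y'\geq0.
\end{equation}
The equations for $y,y'$ have a solution because $4|q|\leq x_1x_2$. Both $x$ and $y$ are continuous.

For $V=\Lambda^2\hat E$, a computation in the basis $e_i\wedge e_j$ shows that $\psi^\ast\psi$ has eigenvalues $2b$, $a+c$ and $0$, each twice. By lemma \ref{lem:order}, the symmetric solution therefore has
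\begin{equation}\label{eq:xy hat}
x=2b,\qquad y=2ab,\qquad y'=2bc.
\end{equation}
The equations \eqref{eq:toda4} then read $\triangle\ln x=x-(y+y')/x$ and $\triangle\ln y=(y-y')/x$.

To turn these into inequalities for general $V$ we need one algebraic lemma, which is proved in the appendix. The matrix $W$ may be replaced by $W\bar\Xi$ with $\Xi\in\mathrm U(4)$, provided that we make the replacement
\begin{equation}\label{eq:action}
(\Sigma,G)\mapsto(\Xi^T\Sigma\,\Xi,\ \Xi^\ast G\,\bar\Xi).
\end{equation}

\begin{lemma}\label{lem:skew}
Let $\Sigma$ be as in \eqref{eq:youla}, let $G$ be a symmetric matrix satisfying \eqref{eq:G}, and let $P=\diag(1,1,0,0)$.
\begin{enumerate}[(i)]
\item $|\Sigma GP|^2\leq x_1+x_2$.
\item $|\Sigma|^2-|\Sigma G|^2\geq x_2(1-|\det G|^2)$.
\item If equality holds in (ii), $x_2>0$ and $|\det G|<1$, then the orbit of $(\Sigma,G)$ under \eqref{eq:action} is determined by $x_1$, $x_2$ and $\det(\Sigma G)$.
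\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:four}
For any orthogonal harmonic bundle of type $q$,
\begin{align}
\label{eq:ineq x}\triangle\ln x&\geq x-\frac{y+y'}{x}&&\text{where }x>0,\\
\label{eq:ineq y}\triangle\ln y&\geq\frac{y-y'}{x}&&\text{where }y>y'.
\end{align}
If \eqref{eq:xy hat} holds throughout $X$, then at each point the conjugacy class of $\psi$ under the real orthogonal group $\mathrm O(N)$ depends only on $a$, $b$, $q$ and $N$.
\end{proposition}
\begin{proof}
Let $w_1,\ldots,w_4$ be the columns of $W$. Apply lemma \ref{lem:norm} to $\psi$ with $\xi=\bar w_2$ and $\eta=w_1$. Since $\psi^\ast=-\bar\psi$,
\[ |\psi\eta|^2+|\psi^\ast\xi|^2=|\psi w_1|^2+|\psi w_2|^2=|\Sigma GP|^2. \]
Lemma \ref{lem:skew}(i) gives $\triangle\ln x\geq x_1-x_2$, which is \eqref{eq:ineq x}.

For the second inequality, regard $\psi$ as a section of $\Lambda^2V$ and consider the holomorphic section
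\[ \omega=\tfrac12\psi\wedge\psi=\sqrt{x_1x_2}\;w_1\wedge w_2\wedge w_3\wedge w_4 \]
of $\Lambda^4V$. It satisfies $|\omega|^2=y+y'$ and $|Q(\omega,\omega)|=2\sqrt{yy'}$. Where $y>y'$ we can therefore write
\[ \omega=e^{\ii\alpha}\Big(\frac{\sqrt y+\sqrt{y'}}{\sqrt2}\,\omega_1+\ii\,\frac{\sqrt y-\sqrt{y'}}{\sqrt2}\,\omega_2\Big)=e^{\ii\alpha}\big(\sqrt y\,\nu+\sqrt{y'}\,\bar\nu\big), \]
with $\omega_1,\omega_2$ real and orthonormal and $\nu=(\omega_1+\ii\omega_2)/\sqrt2$. A null unit vector pairs with a real unit vector to give a number of modulus at most $1/\sqrt2$. Hence $|Q(\omega,s)|^2\leq y|s|^2$ for every null $s$, with equality for $s=\bar\nu$.

Extend $\bar\nu$ from the given point to a null holomorphic section $s$ as in \eqref{eq:extension}. Then $\ln|Q(\omega,s)|^2-\ln|s|^2$ is a barrier for $\ln y$, and its Laplacian at that point is $\langle\mu\bar\nu,\bar\nu\rangle$. Because $\mu$ is $Q$-skew, we have $\langle\mu\nu,\bar\nu\rangle=0$ and $\langle\mu\nu,\nu\rangle=-\langle\mu\bar\nu,\bar\nu\rangle$. So
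\[ (y-y')\langle\mu\bar\nu,\bar\nu\rangle=-\langle\mu\omega,\omega\rangle=-|\omega|^2\Tr(W^\ast\mu W)=(y+y')\big(|\Sigma|^2-|\Sigma G|^2\big). \]
Now $1-|\det G|^2=(y-y')^2/(y+y')^2$. Lemma \ref{lem:skew}(ii) thus gives
\[ \langle\mu\bar\nu,\bar\nu\rangle\geq x_2\,\frac{y-y'}{y+y'}=\frac{y-y'}{x}, \]
which proves \eqref{eq:ineq y}.

Finally, suppose that \eqref{eq:xy hat} holds everywhere. Then $y>y'$, so $x_2>0$ and $|\det G|<1$. Moreover $\ln y$ is smooth and satisfies \eqref{eq:ineq y} with equality, so equality holds in lemma \ref{lem:skew}(ii). Part (iii) of that lemma determines $(\Sigma,G)$ up to \eqref{eq:action}. The matrices $W^\ast W=1$ and $W^TW=G$ determine all inner products between the real and imaginary parts of the $w_j$. They therefore determine $W$ up to $\mathrm O(N)$.
\end{proof}

\section{Domination}\label{sec:5}

\subsection{Comparison with the symmetric solution}

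It remains to apply the maximum principle. We shall repeatedly use the elementary inequality
\begin{equation}\label{eq:elementary}
\alpha+\beta\leq\gamma+\frac{\alpha\beta}{\gamma}\qquad(0\leq\alpha,\beta\leq\gamma,\ \gamma>0),
\end{equation}
in which equality holds only if $\max(\alpha,\beta)=\gamma$.

\begin{proposition}\label{prop:compare}
Every orthogonal harmonic bundle of type $q$ satisfies $x\leq2b$, $y\leq2ab$ and
\begin{equation}\label{eq:compare}
\tfrac12|\psi|^2\leq a+2b+c.
\end{equation}
If equality holds in \eqref{eq:compare} at one point, then \eqref{eq:xy hat} holds throughout $X$.
\end{proposition}
\begin{proof}
The functions $u=\ln(x/2b)$ and $v=\ln(y/2ab)$ do not depend on the coordinate $z$. They are continuous on $X$, with values in $[-\infty,\infty)$. Suppose that the maximum $m$ of $\max(u,v/2)$ is positive, and that it is attained at $z_0$. Note that $y+y'=y+4|q|^2/y$ is an increasing function of $y$ in the relevant range $y\geq2|q|$.

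If $u(z_0)=m$, then at $z_0$ we have $x=2be^m$ and
\[ y+y'\leq2b(ae^{2m}+ce^{-2m})\leq2be^{2m}(a+c). \]
So \eqref{eq:ineq x} and \eqref{eq:toda4} give $\triangle u\geq(e^m-1)(2b-a-c)$.

If instead $v(z_0)=2m$, then at $z_0$ we have $x\leq2be^m$ and
\[ y-y'=2b(ae^{2m}-ce^{-2m})\geq2be^{2m}(a-c)>0. \]
So \eqref{eq:ineq y} gives $\triangle v\geq(e^m-1)(a-c)$.

By lemma \ref{lem:order} both lower bounds are positive, which is impossible at a maximum. Hence $u,v\leq0$. It follows that $x_2\leq x_1\leq2b$ and $x_1x_2\leq2b(a+c)$, and \eqref{eq:elementary} gives
\[ x_1+x_2\leq2b+\frac{x_1x_2}{2b}\leq2b+a+c. \]
This is \eqref{eq:compare}, and equality holds exactly where $u=v=0$.

Near a point where $u=v=0$ we have $y>y'$. Using $v\leq0$ in \eqref{eq:ineq x} and $u\leq0$ in \eqref{eq:ineq y}, we obtain
\[ \triangle u\geq2b(e^u-1)+(a+c)(1-e^{-u}),\qquad\triangle v\geq a(e^v-1)+c(1-e^{-v}). \]
On a small disc the right hand sides are at least $Cu$ and $Cv$ for some $C\geq0$. Lemma \ref{lem:strong} shows that the closed set $\{u=v=0\}$ is open, so it is either empty or the whole of $X$.
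\end{proof}

Our main result can now be proved.

\begin{theorem}\label{thm:main}
Let $n=3$ or $4$, let $q\in H^0(X,K^n)$, and let $(E,\Phi)$ be a polystable $\SL(n,\CC)$-Higgs bundle with characteristic polynomial $\lambda^n-q$. Then
\[ |\phi|^2<|\hat\phi|^2\quad\text{at every point of }X, \]
unless $(E,\Phi)\cong(\hat E\otimes L,\hat\Phi)$ for a line bundle $L$ with $L^n$ trivial.
\end{theorem}
\begin{proof}
First let $n=3$, and put $u=\ln(\|\phi\|^2/a)$. By \eqref{eq:toda3} and \eqref{eq:ineq3},
\[ \triangle u\geq a(e^u-1)+c(1-e^{-2u}) \]
wherever $\phi\neq0$. So $u$ has no positive maximum, and $u\leq0$. By lemma \ref{lem:strong}, either $u<0$ everywhere or $u=0$ everywhere. In the second case propositions \ref{prop:three} and \ref{prop:rigid} show that $(E,\Phi)$ is a twist of $(\hat E,\hat\Phi)$. In the first case the eigenvalues $x_1,x_2,x_3$ of $\phi^\ast\phi$ are less than $a$, and their product is $|q|^2=a^2c$. Two applications of \eqref{eq:elementary} give
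\[ x_1+x_2+x_3<a+\frac{x_1x_2}{a}+x_3\leq2a+\frac{x_1x_2x_3}{a^2}=2a+c, \]
as required.

Now let $n=4$, and apply proposition \ref{prop:compare} to $\Lambda^2E$. Either $|\phi|^2<a+2b+c$ everywhere, or \eqref{eq:xy hat} holds everywhere. In the second case, proposition \ref{prop:four} shows that the Higgs fields of $\Lambda^2E$ and $\Lambda^2\hat E$ are $\mathrm O(6)$-conjugate at each point. Every automorphism of $\mathfrak{so}(6)\cong\mathfrak{su}(4)$ is inner, up to composition with minus the transpose. So $\phi$ is unitarily equivalent to $\hat\phi$ or to $-\hat\phi^T$. These two matrices are themselves unitarily equivalent: reverse the order of the basis $e_j/|e_j|$ and alternate its signs. Proposition \ref{prop:rigid} completes the proof.
\end{proof}

In the exceptional case $L$ is flat and unitary, so $(E,\Phi)$ has the same harmonic map as $(\hat E,\hat\Phi)$.

\subsection{Minimal surfaces}

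By an equivariant minimal surface for a reductive group we mean a harmonic and weakly conformal map from the universal cover of $X$ to its symmetric space, equivariant under a reductive representation of $\pi_1(X)$. The induced metric is a fixed multiple of $|\phi|^2|\dd z|^2$.

For $\SL(3,\CC)$ and $\Sp(4,\CC)$, conformality forces the characteristic polynomial to be $\lambda^3-q$ or $\lambda^4-q$. For $\SO_0(2,m)$ the Higgs field is off-diagonal with respect to a splitting into bundles of ranks $2$ and $m$. It therefore has rank at most 4, and conformality means that definition \ref{def:orth} is satisfied for some $q$. In this last case we normalise the metrics on the symmetric spaces using the trace form of the standard representation.

In each case the pair $(X,q)$ also determines a Hitchin representation, in $\SL(3,\RR)$, $\Sp(4,\RR)$ or $\SO_0(2,3)$ respectively. The surface defined by $(\hat E,\hat\Phi)$ is the unique minimal surface of that representation \cite{labourie}. Theorem \ref{thm:main} and proposition \ref{prop:compare} now give:

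\begin{corollary}
The metric induced by an equivariant minimal surface for $\SL(3,\CC)$, $\Sp(4,\CC)$ or $\SO_0(2,m)$, $m\geq2$, is pointwise at most the metric of the Hitchin minimal surface with the same $X$ and $q$. For the first two groups the inequality is everywhere strict, unless the two surfaces are congruent.
\end{corollary}

We end with the integrated form of the theorem. Write $\dd A=\frac{\ii}{2}\dd z\wedge\dd\bar z$. The quantity $\int_X|\phi|^2\dd A$ is a multiple of Hitchin's Morse function, and also of the area of the minimal surface.

\begin{corollary}
On a cyclic fibre of rank $n=3$ or $4$, the function $\int_X|\phi|^2\dd A$ attains its maximum exactly at the twists of $(\hat E,\hat\Phi)$ by $n$-torsion line bundles. Throughout the fibre,
\[ 0\leq\int_X|\phi|^2\dd A-n\int_X|q|^{2/n}\dd A\leq\frac{n^3-n}{6}\,\pi(g-1). \]
\end{corollary}
\begin{proof}
The first statement is immediate from theorem \ref{thm:main}. The lower bound holds because $|\phi|^2$ is at least the sum of the squared moduli of the eigenvalues of $\phi$.

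For the upper bound it suffices to consider $\hat\phi$. By the Gauss--Bonnet theorem, $\triangle\ln a$ and $\triangle\ln b$ each have integral $2\pi(g-1)$. For $n=3$, \eqref{eq:toda3} gives $\int_X(|\hat\phi|^2-3c)\,\dd A=4\pi(g-1)$. For $n=4$, \eqref{eq:toda4} gives $\int_X(|\hat\phi|^2-4c)\,\dd A=10\pi(g-1)$. In both cases $c\leq|q|^{2/n}$, since $c$ is the smallest of the $t_j$.
\end{proof}

\appendix

\section{Proof of lemma \ref{lem:skew}}

By Takagi's factorisation \cite[section 4.4]{hj}, a transformation \eqref{eq:action} brings $G$ to the form $\diag(\kappa_1,\ldots,\kappa_4)$ with $1\geq\kappa_1\geq\ldots\geq\kappa_4\geq0$. Part (ii) follows at once, because
\begin{equation}\label{eq:ii}
\begin{aligned}
|\Sigma|^2-|\Sigma G|^2&=\Tr\big(\Sigma^\ast\Sigma(1-GG^\ast)\big)\\
&\geq x_2\sum_j(1-\kappa_j^2)\geq x_2\Big(1-\prod_j\kappa_j^2\Big).
\end{aligned}
\end{equation}
If $x_2>0$, equality in the last step requires $\kappa_1=\kappa_2=\kappa_3=1$.

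We prove part (i) by reducing it to this same case. The claim is obvious if $x_1=x_2$, so assume that $x_1>x_2$. For fixed $\Sigma$, the symmetric matrices satisfying \eqref{eq:G} form a compact set. Among those which maximise $|\Sigma GP|^2$, choose one with $|G|$ as large as possible, and suppose that $\kappa_3<1$.

Write $G=\sum_j\kappa_j\xi_j\xi_j^T$ with the $\xi_j$ orthonormal. For $\xi$ in the span of $\xi_3$ and $\xi_4$, the matrix $G_t=G+t\xi\xi^T$ has $\|G_t\|\leq1$ for all small real $t$. Since $\xi^T\Sigma\xi=0$,
\[ \Tr(\Sigma G_t\Sigma G_t)=2t\,\xi^T\Sigma G\Sigma\,\xi. \]
A complex quadratic form in two variables has a non-trivial zero, so we can choose $\xi\neq0$ for which this vanishes. Then $G_t$ satisfies \eqref{eq:G} for small $t$. The convex function $|\Sigma G_tP|^2$ has a local maximum at $t=0$, so it is constant near $t=0$. But $|G_t|^2$ is strictly convex, which contradicts the choice of $G$. Hence $\kappa_3=1$.

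In proving both (i) and (iii) we may therefore transform $(\Sigma,G)$ into
\begin{equation}
S=\begin{pmatrix}p^\times&r\\-r^T&0\end{pmatrix},\qquad D=\diag(1,1,1,\kappa),\qquad0\leq\kappa\leq1.
\end{equation}
Here $p,r\in\CC^3$, the matrix $p^\times$ represents the cross product with $p$, and a dot will denote the complex bilinear product. Comparing norms and Pfaffians, and using $\Tr(SDSD)=0$, we find
\begin{equation}\label{eq:pr}
|p|^2+|r|^2=x_1+x_2,\qquad|p\cdot r|^2=x_1x_2,\qquad p\cdot p=-\kappa\,r\cdot r.
\end{equation}
Moreover
\begin{equation}\label{eq:SD}
|SD|^2=2(x_1+x_2)-(1-\kappa^2)|r|^2,
\end{equation}
and
\[ SDS=\begin{pmatrix}pp^T+\kappa\big((r\cdot r)\mathrm{Id}-rr^T\big)&p\times r\\(p\times r)^T&-r\cdot r\end{pmatrix}. \]
Put $\tau=p\cdot\bar r$. The upper left block of $SDS$ has squared norm
\[ |p|^4+\kappa^2|r|^4-\kappa^2|r\cdot r|^2-2\kappa\operatorname{Re}(\tau^2). \]
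Also $|p\times r|^2=|p|^2|r|^2-|\tau|^2$ and $|r\times\bar r|^2=|r|^4-|r\cdot r|^2$. Adding up the blocks,
\begin{equation}\label{eq:SDS}
|SDS|^2=(x_1+x_2)^2-(1-\kappa^2)\big(|r\times\bar r|^2+|\tau|^2\big)-|\tau+\kappa\bar\tau|^2.
\end{equation}

Now $(x_1-x_2)P=\Sigma\Sigma^\ast-x_2$. So, by \eqref{eq:SD} and \eqref{eq:SDS},
\begin{align*}
(x_1-x_2)|\Sigma GP|^2&=|\Sigma G\Sigma|^2-x_2|\Sigma G|^2=|SDS|^2-x_2|SD|^2\\
&=x_1^2-x_2^2-|\tau+\kappa\bar\tau|^2\\
&\qquad-(1-\kappa^2)\big(|r\times\bar r|^2+|\tau|^2-x_2|r|^2\big).
\end{align*}
It remains to see that the last bracket is non-negative. Let $S'$ be obtained from $S$ by exchanging $p$ and $r$. This skew matrix has the same norm and Pfaffian as $S$, so it has the same singular values, the smallest being $\sqrt{x_2}$. It maps $(\bar r,0)$ to $(r\times\bar r,-\tau)$. Thus $|r\times\bar r|^2+|\tau|^2\geq x_2|r|^2$, and part (i) follows.

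For part (iii), equality in \eqref{eq:ii} gives $\kappa_3=1$, so we may use the form $(S,D)$, with $\kappa=|\det(\Sigma G)|/x_1x_2<1$. By \eqref{eq:SD}, equality means that $|r|^2=x_2$. The first two equations in \eqref{eq:pr} then say that the Cauchy--Schwarz inequality for $p\cdot r$ is an equality. So $p=\ell\bar r$ with $|\ell|^2=x_1/x_2\geq1$. As $\kappa<1$, the third equation forces $r\cdot r=0$.

After a real rotation of $\CC^3$ we may assume that $r=\sqrt{x_2/2}\,(1,\ii,0)$, and only $\ell$ is left undetermined. We have $\det(\Sigma G)=\kappa\ell^2x_2^2$. If $\kappa>0$, this fixes $\ell$ up to sign, and $\Xi=\diag(1,1,-1,1)$ reverses the sign. If $\kappa=0$, then $\Xi=\diag(1,1,1,e^{\ii\alpha})$ preserves $D$. Following it by the rotation that restores $r$ multiplies $\ell$ by $e^{\ii\alpha}$, so the phase of $\ell$ can be chosen freely. In both cases the orbit is determined. \qed

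\end{document}
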